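# On the spatially homogeneous solutions of normality equations in arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The weak normality equations for spatially homogeneous dynamical systems in $\mathbb R^n$ are integrated in quadratures for every $n\ge2$, with no symmetry assumption. Their classical symmetries and self-similar solutions are determined. For $n\ge3$, the analytic solutions on an interval of speeds are classified by the isoparametric hypersurfaces of the sphere. For every $n\ge2$, a smooth solution defined for all nonzero velocities either belongs to one elementary family or vanishes to infinite order on a whole sphere $|\mathbf v|=\mathrm{const}$.

## 1. Introduction.

Newtonian dynamical systems
$$\ddot{\mathbf x}=\mathbf F(\mathbf x,\dot{\mathbf x})$$
admitting the normal shift were introduced by Boldin and Sharipov [1]. Such a system can move any hypersurface so that it stays orthogonal to the trajectories. For $n=2$ this property is expressed by the weak normality equations. For $n\ge3$ additional equations are needed, and the complete system was solved in [4, 5]. The weak equations alone describe, in every dimension, the systems admitting the normal blow-up of points [6].

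We consider spatially homogeneous fields $\mathbf F=\mathbf F(\mathbf v)$ in $\mathbb R^n$. Write $\mathbf v=vN$, where $v>0$ and $N$ lies on the unit sphere $S$. Let $D$, $D^2$ and $d$ be the gradient, the Hessian and the exterior derivative on $S$, taken at fixed $v$. By [7, (3.1), (4.1)], the weak normality equations say that
$$\mathbf F=AN-DA \tag{1.1}$$
and that the Euclidean Hessian of $A(\mathbf v)$ vanishes on the pairs $(\mathbf F,Y)$ with $Y\perp N$. In the variables $(v,N)$ the second condition reads
$$D^2A\cdot DA+A\,DA=v\,(A\,DA_v-A_v\,DA). \tag{1.2}$$
For $n=2$ and $A=\alpha(v,\theta)$, with $\theta$ the polar angle, this is the equation
$$\alpha_\theta\alpha_{\theta\theta}+\alpha\alpha_\theta=v\,(\alpha\alpha_{\theta v}-\alpha_v\alpha_\theta). \tag{1.3}$$
The product of a solution and a function $c(v)$ is again a solution. We call the solutions
$$A=c(v)\,\bigl(k+\langle m,\mathbf v\rangle\bigr),\qquad k\in\mathbb R,\quad m\in\mathbb R^n, \tag{1.4}$$
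*elementary*. They satisfy the complete system of normality equations. Indeed, where $c\ne0$ they are given by [7, (3.4)] with $h=k$ and $W=\int dv/c-\langle m,\mathbf x\rangle$.

Boldin [2] integrated (1.3) locally and found its symmetries and self-similar solutions. His thesis [3] contains a two-dimensional solution that is not covered by the general formula of [5]. For $n\ge3$, Sharipov [7] observed that the axially symmetric solutions of (1.2) obey (1.3). He used this to construct a system that admits the normal blow-up but not the normal shift, answering a question raised by Taimanov. His field is made global by cutting it off to zero on an interval of speeds. As far as I know, (1.2) has not been solved for $n\ge3$ without axial symmetry, and its global solutions have not been classified even for $n=2$.

In this paper we solve (1.2) in every dimension (Theorems 1 and 2) and extend the symmetry analysis of [2] (Theorems 3 and 4). For $n\ge3$ we classify the analytic solutions defined for all directions and an interval of speeds (Theorem 5). Among these, the axial case of [7] is the case $g=1$ of five possible degrees $g=1,2,3,4,6$. Finally, we prove that every non-elementary solution defined for all $\mathbf v\ne0$ vanishes to infinite order at some speed (Theorem 6). Thus the cut-off in [7] cannot be avoided, and for homogeneous analytic fields the two classes of systems coincide.

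Smooth means $C^\infty$. Spatially non-homogeneous fields are not treated here.

## 2. The integrability in quadratures.

Make the inversion $p=N/v$, put $r=|p|=1/v$, and introduce
$$\xi=AN+DA,\qquad H=D^2A+A\cdot\mathrm{id}.$$
Then $|\xi|=|\mathbf F|$, and $H$ is a symmetric operator on $N^\perp$. Regard $\xi$ as a vector field in $p$-space. Its Jacobi matrix $\xi'$ acts by
$$\xi'Y=r^{-1}HY\quad(Y\perp N),\qquad \xi'N=A_rN+DA_r. \tag{2.1}$$
Hence
$$\xi'\xi=A_r\xi+r^{-1}\bigl[H\,DA+r(A\,DA_r-A_r\,DA)\bigr].$$
Since $r\partial_r=-v\partial_v$, the bracket is the difference of the two sides of (1.2). Therefore (1.2) is equivalent to
$$\xi'\xi=A_r\,\xi. \tag{2.2}$$
In particular, *the trajectories of $\xi$ are straight*. Conversely, straightness implies (1.2) wherever $A\ne0$, because there the bracket is tangent to $S$ and $\xi$ is not. For $n=2$, the two first integrals of [2] are the direction of these lines and their squared distance from the origin.

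Note also that an arbitrary vector field $\xi$ has the form $AN+DA$, with $A=\langle\xi,N\rangle$, if and only if
$$\langle N,d\xi\rangle=0. \tag{2.3}$$

Let $U$ be either $S$ or a closed spherical cap, and let $A_0>0$ be smooth on $U$. We look for a solution with $A(v_0,\cdot)=A_0$. For $y\in U$ and $s=v/v_0$ close to $1$, put
$$R_0=\sqrt{A_0^2+|DA_0|^2},\qquad e=\frac{A_0y+DA_0}{R_0},\qquad Q=\sqrt{s^2A_0^2+(1-s^2)R_0^2}.$$
The trajectory through $y/v_0$ must be the line with direction $e(y)$. It meets the sphere $|p|=1/v$ at the point $N/v$, where
$$N=sy+\frac{Q-sA_0}{R_0}\,e,\qquad \langle N,e\rangle=\frac{Q}{R_0}. \tag{2.4}$$
For $s$ close to $1$, the map $y\mapsto N$ is an embedding of $U$, so $(v,y)$ are coordinates.

The required solutions thus correspond exactly to the fields $\xi=R(v,y)\,e(y)$ that satisfy (2.3) and have $R(v_0,\cdot)=R_0$. Condition (2.3) becomes
$$\frac{Q}{R_0}\,dR+sR\,\langle y,de\rangle=0.$$
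The initial field $R_0e$ satisfies (2.3), which gives $\langle y,de\rangle=-A_0\,dR_0/R_0^2$. So the whole system reduces to
$$d\ln R=\omega_s,\qquad \omega_s=\frac{sA_0\,dR_0}{QR_0}.$$
It is solvable exactly when $\omega_s$ is exact for all $s$ near $1$.

For $n\ge3$ the set $U$ is simply connected, and
$$d\omega_s=s(1-s^2)R_0\,Q^{-3}\,dA_0\wedge dR_0 .$$

For $n=2$ put $\sin\gamma=A_0'/R_0$ with $|\gamma|<\pi/2$. Then $d\ln R_0=\tan\gamma\,(d\theta+d\gamma)$, and for $U=S$ the period of $\omega_s$ is
$$\oint\frac{s\sin\gamma\;d\theta}{\sqrt{1-s^2\sin^2\gamma}} .$$
This function of $s$ is analytic near $[0,1]$. Its odd Taylor coefficients at $0$ are nonzero multiples of the integrals $\oint\sin^{2j+1}\gamma\,d\theta$, and the even ones vanish. We have proved the following theorem.

**Theorem 1.** *For $n\ge3$, a solution of (1.2) with $A(v_0,\cdot)=A_0>0$ exists for $v$ near $v_0$ if and only if*
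$$dA_0\wedge d|DA_0|^2=0.$$
*For $n=2$ it always exists on an arc, and it exists on the whole circle if and only if*
$$\oint (A_0'/R_0)^{2j+1}\,d\theta=0\qquad\text{for all } j\ge0.$$
*In every case, all such solutions are given by (2.4) and the single quadrature*
$$A=c(v)\,\frac{Q}{R_0}\,\exp\int_{y_0}^{y}\frac{sA_0\,dR_0}{QR_0}, \tag{2.5}$$
*where $y_0\in U$ is fixed and $c$ is any smooth function with $c(v_0)=R_0(y_0)$.*

Negative solutions are obtained by changing the sign of $A$. The next theorem needs no sign condition and exhibits the functional arbitrariness.

**Theorem 2.** *Near a point where $DA\ne0$, the solutions of (1.2) are exactly the functions $A=\alpha(v,\theta(N))$, where $\theta$ is the signed distance from an arbitrary hypersurface of $S$ and $\alpha$ solves (1.3) with $\alpha_\theta\neq0$.*

*Proof.* Write (1.2) as
$$\tfrac12\,d(A^2+|DA|^2)=v(A\,dA_v-A_v\,dA).$$
Applying $d$, and then taking the wedge product of the equation with $dA$, we get
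$$dA\wedge dA_v=0,\qquad dA\wedge d|DA|^2=0. \tag{2.6}$$
By the first identity, $\nu=DA/|DA|$ does not depend on $v$. By the second, the form $dA/|DA|$ is closed. Hence locally $\nu=D\theta$ with $\theta=\theta(N)$ and $|D\theta|=1$, and $A=\alpha(v,\theta)$.

Conversely, $|D\theta|=1$ implies $D^2\theta\cdot D\theta=0$. So for any function of this form, (1.2) is (1.3) multiplied by $D\theta$. ∎

We shall also need a version of this description on the whole sphere. For $n=2$, a connected hypersurface of $S$ means a point.

**Lemma 1.** *Let a solution be defined for all $N\in S$. Fix $v$, and let $DA(N_0)\ne0$. The component $\Gamma$ of the set $\{A=A(N_0),\ DA\ne0\}$ that contains $N_0$ is a compact hypersurface. Put*
$$E(y,t)=y\cos t+\nu(y)\sin t,\qquad y\in\Gamma.$$
*Suppose $DA(E(N_0,t))\ne0$ for all $t$ in an interval containing $0$. Then for these $t$ the map $E(\cdot,t)$ is an embedding with unit normal $E_t=\nu$, and $A$ and $|DA|$ are constant on its image.*

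*Proof.* By (2.6), $|DA|$ is a positive constant on $\Gamma$, so $\Gamma$ is closed. The trajectories of $\nu$ are great circles, and its flow preserves the closed form $dA/|DA|$. As long as the flow is defined on $\Gamma$, it therefore equals $E(\cdot,t)$ and carries $\Gamma$ to connected hypersurfaces on which $A$ and $|DA|$ are constant. By continuity, $|DA|$ is constant on the limiting set $E(\Gamma,t)$ as well. If that constant is nonzero, the flow continues. ∎

## 3. Classical symmetries and self-similar solutions.

A classical symmetry is a vector field in the space of $(v,N,A)$, $A\ne0$, whose second prolongation is tangent to the submanifold of 2-jets defined by (1.2).

**Theorem 3.** *The classical symmetries of (1.2) are exactly the fields*
$$X=\mu\,v\,\partial_v+Z+f(v)\,A\,\partial_A, \tag{3.1}$$
*where $\mu$ is a constant, $Z\in\mathfrak{so}(n)$ is a rotation field on $S$, and $f$ is an arbitrary smooth function.*

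*Proof.* These fields are clearly symmetries. For $n=2$ the converse is Theorem 1 of [2], so let $n\ge3$. Let $\sigma$ be an element of the local flow of a symmetry.

A 1-jet is a point $(p,A)$ together with the tangent hyperplane $T\cong\mathbb R^n$ of a graph. Over this jet, (1.2) prescribes the values of the Hessian of $A(p)$ on the subspace
$$\{\xi\cdot Y:\ Y\perp p\}\subset S^2T.$$
Prolonged point transformations act affinely on the fibres of 2-jets, so $d\sigma$ respects these subspaces. Since $\dim p^\perp\ge2$, the common factor $\xi$ is determined up to scale. Hence $d\sigma$ respects the line $\ell\subset T$ lying over $\xi$ and the subspace $T\cap\ker dr$.

Fix $(p,A)$. As $T$ varies, the subspaces $T\cap\ker dr$ span $\ker dr$, so $\ker dr$ is preserved. Now fix $T\cap\ker dr$, that is, fix $DA$ and vary $A_r$. The lines $\ell$ then span the plane generated by $\xi$ and $\partial_A$, which meets $\ker dr$ in $\mathbb R\partial_A$. So this direction is preserved too. Therefore $\sigma$ covers a local diffeomorphism of $p$-space that permutes the spheres $r=\mathrm{const}$ and respects the trajectories of $\xi$.

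The solutions $A=\langle m,N\rangle$ have $\xi=m$. Thus this diffeomorphism carries all segments transversal to the spheres to segments. Its generator is therefore a projective vector field
$$b+Bp+\langle a,p\rangle p.$$
It permutes the spheres only if $\langle b+r^2a,p\rangle+\langle Bp,p\rangle$ is constant on each of them. This gives $a=b=0$ and $B\in\mathbb R\cdot\mathrm{id}+\mathfrak{so}(n)$.

After subtracting $\mu v\partial_v+Z$ we are left with a field $\chi(p,A)\,A\partial_A$. It preserves the direction of $\xi$, hence $D\ln|A|$. So $D\chi+\chi_A\,DA=0$ for all values of $DA$, and $\chi=f(v)$. ∎

**Definition 1.** A solution is *self-similar* with respect to (3.1) if $\mu vA_v+ZA=fA$.

Consider such a solution near a point where $A\ne0$ and $DA\ne0$, and write it as in Theorem 2. The invariance condition shows that $Z\theta$ is a function of $\theta$. Since $Z$ is a Killing field and $\nu$ is geodesic, $\nu(Z\theta)=0$. So $Z\theta=\beta$ is constant.

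For $\gamma=\arctan(\alpha_\theta/\alpha)\neq0$, equation (1.3) and the invariance condition give
$$v\gamma_v=(1+\gamma_\theta)\tan\gamma,\qquad \mu v\gamma_v+\beta\gamma_\theta=0.$$
If $\mu\ne0$, put $\kappa=\beta/\mu$. Then $\gamma$ depends only on $u=\theta-\kappa\ln v$, and
$$du=-(1+\kappa\cot\gamma)\,d\gamma,\qquad d\ln|\alpha|=\tan\gamma\,du\quad\text{at fixed }v.$$
If $\mu=0$ and $\beta\ne0$, then $\gamma=\gamma(v)$ and $\sin\gamma=Cv$. Integrating, we obtain the following list, which is also checked by substitution.

**Theorem 4.** *Near a point where $A\ne0$ and $DA\ne0$, the self-similar solutions are exactly the solutions of Theorem 2 with $Z\theta=\beta=\mathrm{const}$ that belong to one of three cases.*

1. *$\mu\ne0$, and with $\kappa=\beta/\mu$ and $\mu vc'=fc$,*
$$\theta=\theta_0+\kappa\ln v-\gamma-\kappa\ln|\sin\gamma|,\qquad \alpha=c(v)\,e^{-\kappa\gamma}\cos\gamma .$$
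2. *$\mu=0$, $\beta\ne0$, $f=\beta Cv/\sqrt{1-C^2v^2}$, and $\alpha=c(v)\exp(f\theta/\beta)$.*
3. *$\mu=\beta=0$, $f=0$, and $\alpha$ is any solution of (1.3).*

For $n=2$, the first two cases are those of [2], with the remaining quadrature evaluated.

## 4. Analytic solutions and isoparametric hypersurfaces.

Let $n\ge3$. A hypersurface of $S$ is *isoparametric* if its principal curvatures are constant. We use the following theorem of Münzner [8].

Let $\Gamma\subset S$ be a compact connected isoparametric hypersurface with $g$ distinct principal curvatures, and let $E(y,t)$ be its normal geodesics. Then $g\in\{1,2,3,4,6\}$. Moreover, there is a homogeneous polynomial $P$ of degree $g$, the Cartan–Münzner polynomial, such that $P(E(y,t))=\cos g(t+t_0)$ and the level sets of $P|_S$ are the sets $E(\Gamma,t)$.

The second identity in (2.6) is the local form of transnormality. Its connection with isoparametric hypersurfaces is known from [9, 10], and the focal point argument below is of the same kind.

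**Theorem 5.** *Let $n\ge3$ and let $I\subset(0,\infty)$ be an open interval. The real analytic solutions of (1.2) on $I\times S$ with $DA\not\equiv0$ are exactly the functions*
$$A=\alpha\Bigl(v,\ \frac1g\arccos P(N)\Bigr). \tag{4.1}$$
*Here $P$ is a Cartan–Münzner polynomial of degree $g$, and $\alpha$ is an analytic solution of (1.3) on $I\times\mathbb R$ that is even and $2\pi/g$-periodic in $\theta$, with $\alpha_\theta\not\equiv0$. Every $P$ occurs for $I=(0,1/g)$. If $g\ge2$, the corresponding system does not admit the normal shift.*

*Proof.* Choose $(v_0,N_0)$ with $DA\ne0$, and take $\Gamma$ and $E$ from Lemma 1. Both are analytic. Put $\alpha(v,t)=A(v,E(N_0,t))$. By Theorem 2, $\alpha$ satisfies (1.3) and
$$A(v,E(y,t))=\alpha(v,t),\qquad DA(v,E(y,t))=\alpha_t(v,t)\,E_t(y,t)$$
near $(v_0,N_0,0)$. By analyticity, these statements hold on all of $I\times\Gamma\times\mathbb R$.

If $\alpha_t(v_0,t)\ne0$, then
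$$y=E\cos t-E_t\sin t=E\cos t-\frac{DA(v_0,E)}{\alpha_t(v_0,t)}\sin t.$$
So $E(\cdot,t)$ has a smooth left inverse and is an immersion. On the other hand, its differential is singular at $y$ whenever $\cot t$ is a principal curvature of $\Gamma$ at $y$. The function $\alpha_t(v_0,\cdot)$ has finitely many zeros in $(0,\pi)$. Hence the principal curvatures take finitely many values, and by continuity they are constant.

By Münzner's theorem, $A$ is a function of $v$ and $P(N)$. After the shift $\theta=t+t_0$, the function $\alpha$ is even and $2\pi/g$-periodic. This proves (4.1).

Conversely, such an $\alpha$ is an analytic function of $v$ and $\cos g\theta$, so (4.1) is analytic on $I\times S$. Where $|P|<1$, the function $g^{-1}\arccos P$ has unit gradient, so (1.2) holds there. It holds everywhere by continuity.

To construct $\alpha$, take $n=2$ and consider the lines with direction angle $\phi$ at signed distance $\sin g\phi$ from the origin. Such a line meets the circle $|p|=1/v$ at the polar angle $\phi-\gamma$, where $\sin\gamma=v\sin g\phi$. Condition (2.3) reads $d\ln|\xi|=\tan\gamma\,d\phi$, and it is solved by $|\xi|=(\cos\gamma-v\cos g\phi)^{1/g}$. Thus
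$$\theta=\phi-\gamma,\qquad \alpha=\cos\gamma\,(\cos\gamma-v\cos g\phi)^{1/g},\qquad \gamma=\arcsin(v\sin g\phi). \tag{4.2}$$
Let $v<1/g$. Since $\cos\gamma\ge|\cos g\phi|$, we have $\theta_\phi=1-gv\cos g\phi/\cos\gamma>0$. So (4.2) defines a positive analytic solution of (1.3). It is even and $2\pi/g$-periodic, and $\alpha_\theta/\alpha=\tan\gamma\not\equiv0$.

Finally, for a system admitting the normal shift, $A$ is affine in $N$ at each speed [4, Theorem 4.2]. On a great circle such a function is either constant or has least period $2\pi$. This excludes $g\ge2$. ∎

The inhomogeneous isoparametric families of [11] therefore give solutions whose level hypersurfaces in $S$ are not orbits of any group of rotations.

## 5. Solutions defined for all velocities.

**Theorem 6.** *Let $n\ge2$, and let $A$ be a smooth solution of (1.2) on $\mathbb R^n\setminus\{0\}$. Then either $A$ is elementary, or $A$ vanishes together with all its derivatives on some sphere $v=\mathrm{const}$.*

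The second alternative does occur for non-elementary solutions. It suffices to multiply a non-elementary solution from Theorem 1 or from (4.2) by a function $c(v)$ with compact support, as in [7].

The theorem resembles the rigidity theorem of Caffarelli and Crandall [12] for the eikonal equation, where a field of straight lines is shown to be parallel or central. There the exceptional set is assumed small. Here it is the zero set of $\xi$, whose size is not restricted in advance, and most of the proof is devoted to it.

Assume that the second alternative fails. If $A$ vanishes on a sphere $v=v_1$, then $A=(v-v_1)^j\tilde A$, where $\tilde A$ is smooth and not identically zero on that sphere. Such spheres are therefore isolated. Dividing $A$ by a smooth function $c(v)$ with zeros of the same orders, we may assume that
$$A\text{ does not vanish identically on any sphere } r=\mathrm{const}. \tag{5.1}$$

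We work in $p$-space. The *order* of a zero $z$ of $\xi$ is the order of vanishing at $z$ of the restriction of $A$ to the sphere $r=|z|$. It is at least two, and it equals two exactly when $H(z)\ne0$. A zero of infinite order is called *flat*.

**Lemma 2.** *Let $\xi(p)\ne0$, and let $\rho\ne0$ be an eigenvalue of $H(p)$. Then the segment from $p$ to $p-r\xi/\rho$ contains a zero of $\xi$ or the origin. Consequently, if the ball $B(p,\delta)$ contains neither, then $\|H(p)\|\le r|\xi(p)|/\delta$.*

*Proof.* By (2.1), the eigenvalues of $\xi'$ are $A_r$ and the eigenvalues of $H/r$. By (2.2), the map induced by $\xi'$ on $\mathbb R^n/\mathbb R\xi$ has the eigenvalues of $H/r$.

Since the trajectories are straight, the flow of $e=\xi/|\xi|$ is $p\mapsto p+te(p)$. Its differential induces $\mathrm{id}+t\xi'/|\xi|$ on the same quotient, and this map is singular for $t=-r|\xi|/\rho$. The differential of a flow is invertible, so the trajectory does not exist up to that time. ∎

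**Lemma 3.** *An open set that contains a zero of finite order contains a zero of order two.*

*Proof.* Let $z=r_0N_0$ have the least order $k$ among the zeros in the set, and suppose $k\ge3$. Take normal coordinates $x$ on $S$ at $N_0$, and let $A_k(x)$ be the leading Taylor term of $A$ at $r=r_0$. Choose a unit vector $Y$ maximizing $|A_k|$, and put $a=A_k(Y)\ne0$. By the Lagrange condition and Euler's identity,
$$\nabla A_k(Y)=kaY,\qquad \nabla^2A_k(Y)\,Y=k(k-1)aY.$$
At the point $p_t=r_0(N_0\cos t+Y\sin t)$ we therefore have
$$\xi=kat^{k-1}\bigl(Y+O(t)\bigr),$$
and the symmetric operator $H$ has an eigenvalue
$$\rho=k(k-1)at^{k-2}\bigl(1+O(t)\bigr).$$
Hence
$$p_t-r_0\xi/\rho=z+r_0\,\frac{k-2}{k-1}\,tY+O(t^2).$$

By Lemma 2, for small $t>0$ there is a zero $z_t=z+r_0sY+O(t^2)$ with $t/2\le s\le t$. Its coordinates are $r=r_0+O(t^2)$ and $x=sY+O(t^2)$. So
$$\partial_Y^{k-1}A(z_t)=k!\,as+O(t^2)\ne0.$$
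Thus $z_t$ has order less than $k$, a contradiction. ∎

**Lemma 4.** *Let $z=r_0N_0$ be a zero of order two, and put $\psi(r)=A(rN_0)/(r-r_0)$. Then $\psi(r_0)\ne0$. Let $J=(r_-,r_+)$ be the largest interval around $r_0$ on which $\psi\ne0$, and put $\theta_*=\arccos(r_-/r_0)$. The following hold.*

*(a) No point $rN$ with $r\in J$ and $\operatorname{dist}(N,N_0)<\theta_*$ is a flat zero.*

*(b) If an endpoint $r_\pm$ is finite and positive, then $r_\pm N_0$ is a flat zero.*

*(c) If $J=(0,\infty)$, then $A=\psi(r)\,(r-r_0\langle N_0,N\rangle)$ everywhere.*

*Proof. Step 1: the field near $z$.* Differentiating (1.2) along the sphere at $z$ gives $H^2=r_0A_rH$. As $H\ne0$ is symmetric, $\psi(r_0)=A_r(z)\ne0$. Changing the sign of $A$ if necessary, we assume $A_r(z)>0$. Differentiating the first identity in (2.6) gives $HY\wedge DA_r=0$ for all $Y$, so $DA_r\in\operatorname{im}H$.

By (2.1), $\xi'(z)$ vanishes on $\ker H$ and has the single eigenvalue $A_r$ on the complementary invariant subspace
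$$L=\mathbb RN_0\oplus\operatorname{im}H.$$
By the unstable manifold theorem [14], there is a local invariant manifold tangent to $L$ at $z$, consisting of trajectories that tend to $z$ in negative time. These are straight segments issuing from $z$ and tangent to $L$. So the manifold is a neighbourhood of $z$ in $L$, and on it $\xi(p)$ is a positive multiple of $p-z$.

*Step 2: continuation in a plane.* Fix a unit vector $Y\in\operatorname{im}H$ and consider the points $p=rN$ with $N=N_0\cos\theta+Y\sin\theta$. We claim that
$$\xi(p)=\psi(r)\,(p-z)\quad\text{whenever the segment } [z,p]\text{ lies in the shell } \{r\in J\}. \tag{5.2}$$

Take a compact interval $J'\subset J$ with $r_0$ in its interior. Let $\Sigma$ be the compact set of those points $p$ of the plane for which $[z,p]\subset\{r\in J'\}$, and put $\Sigma_\delta=\Sigma\cap B(z,\delta)$. Every circle $r=\mathrm{const}$ that meets $\Sigma_\delta$ does so in an arc centred at $\theta=0$.

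Suppose $\Sigma_\delta\setminus\{z\}$ contains no zeros. Then $\xi=\chi\cdot(p-z)$ there, by Step 1 and straightness. Condition (2.3) gives
$$\chi_\theta\,(r-r_0\cos\theta)=0.$$
Thus $\chi=\psi(r)$ for $r\ne r_0$, and by continuity for $r=r_0$ too.

If $\Sigma\setminus\{z\}$ contained zeros, then by Step 1 one of them, $z'$, would be nearest to $z$. Taking $\delta=|z'-z|$ and passing to the limit along $[z,z']$, we would get $\xi(z')=\psi(|z'|)(z'-z)\ne0$. This contradiction proves (5.2).

The hypothesis of (5.2) holds for $r\in J$ and $|\theta|<\theta_*$, because then both $z$ and $p$ lie in the half-space $\langle N,\cdot\rangle>r_-$. If $J=(0,\infty)$, it holds for all $|\theta|<\pi$.

*Step 3: passage to the whole space.* On the circle $r=r_0$, for small $\theta$, formula (5.2) gives
$$A=a(1-\cos\theta),\qquad DA=a\sin\theta\,N_\theta,\qquad a=r_0\psi(r_0).$$
Apply Lemma 1 at the point of this circle with a small angle $\theta_1>0$. Shift the parameter so that $E(\cdot,\theta_1)$ is the inclusion of $\Gamma$. The last formulas then hold along every curve $E(y,\theta)$, $0<\theta\le\theta_1$.

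It follows that every point $r_0E(y,0)$ is a zero at which $HE_\theta=aE_\theta$. Steps 1 and 2 apply to each of these zeros, with a function $\psi_y$ in place of $\psi$.

Let $\hat J$ be the largest interval around $r_0$ on which all $\psi_y$ are nonzero. It is open, since $\Gamma$ is compact. For $r\in\hat J$, formula (5.2) gives $DA=0$ at all points $rE(y,0)$. As $\Gamma$ is connected, $\psi_y=\psi$ on $\hat J$. At a finite positive endpoint of $\hat J$ some $\psi_y$ vanishes, hence so does $\psi$. Therefore $\hat J=J$, and
$$A(rE(y,\theta))=\psi(r)\,(r-r_0\cos\theta)\qquad(y\in\Gamma,\ r\in J,\ |\theta|<\theta_*). \tag{5.3}$$
If $J=(0,\infty)$, this holds for all $\theta$.

Next, every $N\in S$ can be written as
$$N=E(y,\theta)\quad\text{with}\quad|\theta|\le\operatorname{dist}(N,N_0). \tag{5.4}$$
Indeed, for small $\varepsilon>0$, a shortest path from $N$ to the compact hypersurface $E(\Gamma,\varepsilon)$ is normal to it. This gives a representation with $|\theta|\le\operatorname{dist}(N,N_0)+2\varepsilon$. Now let $\varepsilon\to0$ and use the compactness of $\Gamma$.

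Statement (a) follows at once from (5.3) and (5.4). So does (b), since $\psi(r_\pm)=0$ forces $A$ to vanish near $r_\pm N_0$ on the sphere $r=r_\pm$.

In case (c), fix $r$ and put $u=(r-A/\psi)/r_0$, so that $u(E(y,\theta))=\cos\theta$. By (5.4), $u(N)\ge\langle N,N_0\rangle$. Also $u$ is odd, because $E(y,\theta+\pi)=-E(y,\theta)$. Hence $u(N)=\langle N,N_0\rangle$. ∎

**Lemma 5.** *Under assumption (5.1) there are no flat zeros.*

*Proof.* Let $K$ be the closed set consisting of the flat zeros and the origin, and suppose $K\ne\{0\}$. We first find a ball touching $K$ non-radially, by the nearest point argument familiar from Bony's theorem on invariant sets [13].

By (5.1), some sphere $r=\mathrm{const}$ contains a smooth arc $q(t)$ leading from a point outside $K$ to a point of $K$. The function $\delta(t)=\operatorname{dist}(q(t),K)$ is Lipschitz and nonconstant. So $\delta(t_0)>0$ and $\delta'(t_0)\ne0$ for some $t_0$.

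Let $z_*\in K$ be a point nearest to $q(t_0)$. The function $|q(t)-z_*|-\delta(t)$ has a minimum at $t_0$, whence $\langle z_*,q'(t_0)\rangle\ne0$. Thus $z_*=r_*N_*$ is a flat zero, and it is not collinear with $q(t_0)$. The open ball $B=B(q(t_0),\delta(t_0))$ is disjoint from $K$ and has $z_*$ on its boundary.

Choose a unit vector $Y\perp N_*$ with $\langle Y,q(t_0)\rangle>0$, and put $p_t=r_*(N_*\cos t+Y\sin t)$. This arc enters $B$ transversally. So there is an $\varepsilon>0$ such that $B(p_t,3\varepsilon t)\subset B$ for all small $t>0$.

Suppose first that $B(p_t,\varepsilon t)$ contains no zeros for all small $t$. Then (2.1) and Lemma 2 give
$$\Bigl|\frac{d}{dt}\,\xi(p_t)\Bigr|\le\|H(p_t)\|\le\frac{r_*}{\varepsilon t}\,|\xi(p_t)|.$$
Hence $|\xi(p_t)|\ge Ct^{r_*/\varepsilon}$ with $C>0$. This contradicts the flatness of $z_*$.

So for arbitrarily small $t$ the ball $B(p_t,\varepsilon t)$ contains a zero, necessarily of finite order. By Lemma 3 it contains a zero $r_0N_0$ of order two. The radial segment $\{rN_0:|r-r_0|\le2\varepsilon t\}$ lies in $B$. By Lemma 4(b), the interval $J$ of this zero therefore contains $[r_0-2\varepsilon t,\ r_0+2\varepsilon t]$.

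Consequently $r_*\in J$ and $\theta_*\ge C\sqrt t$, while $\operatorname{dist}(N_*,N_0)=O(t)$. For small $t$, Lemma 4(a) shows that $z_*$ is not flat. This is again a contradiction. ∎

*Proof of Theorem 6.* Suppose first that $\xi$ has a zero. By Lemmas 5 and 3 it has a zero of order two, and by Lemma 4(b) the interval $J$ of that zero is $(0,\infty)$. Lemma 4(c) then gives
$$A=r\psi(r)\,\bigl(1-\langle r_0N_0,\mathbf v\rangle\bigr),$$
which is elementary.

Now suppose that $\xi$ has no zeros. Where $DA\ne0$, the line $p+\mathbb R\xi$ misses the origin, so $H=0$ by Lemma 2. Near a point where $H\ne0$ we therefore have $DA=0$, $H=A\cdot\mathrm{id}$ and $\|H\|=|\xi|$. The continuous function $\|H\|/|\xi|$ thus takes only the values $0$ and $1$, and so it is constant.

If it equals $1$, then $DA\equiv0$ and $A=c(v)$.

If it equals $0$, then $\xi$ depends only on $r$, by (2.1). Equation (2.2) at $N=\xi/|\xi|$ shows that $d\xi/dr$ is parallel to $\xi$. So $\xi$ has a constant direction $m$, and $A=c(v)\langle m,\mathbf v\rangle$. ∎

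A solution that is analytic, or whose force field has no zeros, cannot vanish to infinite order on a sphere unless it is identically zero. This gives the final statement.

**Corollary.** *Let a spatially homogeneous force field in $\mathbb R^n$, $n\ge2$, be smooth for all $\mathbf v\ne0$ and admit the normal blow-up of points. If it is real analytic, or if it vanishes nowhere, then it is given by (1.1) and (1.4). In particular, it admits the normal shift of hypersurfaces.*
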